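\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\mc}{\mathcal C}
\newcommand{\mm}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\intr}{\int_{\R^3}}
\DeclareMathOperator{\dv}{div}

\title[A short proof for the compressible NS--BGK model]{A short proof of local well-posedness for the compressible Navier--Stokes--BGK model with exponential weight}
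\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A moderately thick spray can be modelled by a BGK equation for the droplets, coupled to the compressible Navier--Stokes equations by a drag force proportional to the gas density. Choi and Jung proved that this system is locally well posed in a Sobolev space with an exponential velocity weight. We give a short, self-contained proof of their theorem. Existence follows from a Galerkin approximation and two energy inequalities, and uniqueness from an estimate in which no equation is differentiated. The pointwise lower bound on the initial distribution function is weakened to a lower bound on its local density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the droplets of a spray fill a negligible volume but still collide with one another, they can be described by a collisional kinetic equation that exchanges momentum with the surrounding gas. We consider the Navier--Stokes--BGK system
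\begin{equation}\label{sys}
\begin{aligned}
&\pa_t f+v\cdot\nabla_x f+\nabla_v\cdot(\rho(u-v)f)=\rho_f^\alpha(\mm(f)-f),\\
&\pa_t\rho+\nabla_x\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla_x\cdot(\rho u\otimes u)+\nabla_x\rho^\gamma-\mu\Delta_x u=-\rho\intr(u-v)f\,dv
\end{aligned}
\end{equation}
for $(x,v)\in\Omega:=\T^3\times\R^3$, with
\begin{equation}\label{init}
(f,\rho,u)|_{t=0}=(f_0,\rho_0,u_0).
\end{equation}
The unknowns are the droplet distribution $f$, the gas density $\rho$ and the gas velocity $u$. The constants $\gamma>1$, $\mu>0$ and $\alpha\in[0,1]$ are fixed. The collision term \cite{BGK} relaxes $f$ towards
\[
\mm(f)=\frac{\rho_f}{(2\pi T_f)^{3/2}}e^{-\frac{|v-u_f|^2}{2T_f}},\qquad
(\rho_f,\ \rho_fu_f,\ 3\rho_fT_f)=\intr(1,\ v,\ |v-u_f|^2)f\,dv .
\]

The Cauchy theory of the BGK equation goes back to Perthame \cite{P} and Perthame and Pulvirenti \cite{PP}. For its coupling with an incompressible fluid through the drag $u-v$, weak solutions were obtained in \cite{CY} and strong solutions in \cite{CLY}. For collisionless particles, the density-dependent drag $\rho(u-v)$ was treated with compact velocity support in \cite{BD} and \cite[Section 10]{EH}, and with a Gaussian weight in \cite{CJ0}. A recent result for Fokker--Planck particles is \cite{LNW}.

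Local well-posedness of \eqref{sys} for large data is due to Choi and Jung \cite{CJ}, and theirs is the only proof we know. The purpose of this paper is to give a simpler one.

\subsection{Difficulties and comparison with the earlier proof}
There are two obstacles. A spatial derivative of the drag produces $\pa_x\rho\;v\cdot\nabla_vf$, which costs one power of $v$. In addition, $\mm(f)$ is singular where $\rho_f$ or $T_f$ vanishes. Building on \cite{CJ0}, Choi and Jung observed that the weight
\[
w(v):=e^{\jv^k},\qquad \jv:=(1+|v|^2)^{1/2},\qquad 1<k<2,
\]
turns the friction into a damping of size $\jv^k$, while still growing more slowly than a Maxwellian decays. We keep this idea, as well as their fluid variable $h=\rho^{(\gamma-1)/2}-1$.

The proof in \cite{CJ} iterates a linearized system. It propagates a pointwise lower bound on each iterate and computes two derivatives of $u_f$, $T_f$ and $\mm(f)$ explicitly. It then estimates $f$ and five types of derivatives of $f$ separately, balancing their dissipation terms against one another. Convergence of the iterates uses an $H^1$ estimate for the fluid differences, and continuity in time is referred to other papers. We use none of these lemmas.

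\subsection{Outline of the argument}
The proof has four ingredients.
\begin{enumerate}
\item \emph{We estimate in $x$ for each fixed $v$.} The lost power of $v$ is then just a number. All derivatives are treated together, and the kinetic estimate reduces to the fact that $C\jv-c\jv^k$ is bounded above.
\item \emph{We cut off the collision term in the space of moments.} The Maxwellian becomes a smooth function of five linear functionals of $f$, so the composition estimate in $H^2(\T^3)$ applies. The cutoff is inactive for a short time because the moments move by $O(\sqrt t)$. No lower bound on $f$ has to be propagated. Truncated Maxwellians are familiar from the theory of weak solutions; see \cite{P}.
\item \emph{We project the nonlinear system orthogonally in the solution space.} The energy inequalities then give existence, with no linear theory and no iteration. This form of Galerkin's method comes from the work of Temam \cite{T} and Kato and Lai \cite{KL} on the Euler equations. We give it in full; Lemma \ref{L:inj} adapts it to the weight.
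\item \emph{We compare two distribution functions in $L^{3/2}$.} Since $\frac12+\frac16=\frac23$, the fluid differences are needed only in $L^2$.
\end{enumerate}

\subsection{Main results}
Fix $k\in(1,2)$. We write $\nabla$, $\pa^\beta$ for derivatives in $x$, and $D$, $D^\beta$ for derivatives in $(x,v)$. Set
\[
\|f\|_{H^2_k}^2:=\sum_{|\beta|\le2}\|wD^\beta f\|_{L^2(\Omega)}^2,\qquad
\|f\|_{W^{1,\infty}_k}:=\sum_{|\beta|\le1}\|wD^\beta f\|_{L^\infty(\Omega)},\qquad
\|g\|_{H^s}^2:=\sum_{|\beta|\le s}\|\pa^\beta g\|_{L^2(\T^3)}^2,
\]
and
\[
h:=\rho^{\frac{\gamma-1}2}-1,\qquad E(h,u):=\kappa\|h\|_{H^3}^2+\|u\|_{H^3}^2,\qquad \kappa:=\frac{4\gamma}{(\gamma-1)^2}.
\]
The solution class is that of \cite{CJ}.

\begin{definition}\label{D}
A \emph{regular solution} on $[0,T]$ is a distributional solution of \eqref{sys}--\eqref{init} with
\[
f\in\mc([0,T];H^2_k),\qquad \rho\in\mc([0,T];H^3),\qquad u\in\mc([0,T];H^3)\cap L^2(0,T;H^4).
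\]
\end{definition}

\begin{theorem}\label{T1}
Let $0<N<M$ and $\delta,\e>0$. There is $T^*=T^*(M,N,\delta,\e)>0$ with the following property. If
\begin{enumerate}
\item[(i)] $\max\{\|f_0\|_{H^2_k}^2,\,E(h_0,u_0)\}<N$ and $\inf_{\T^3}\rho_0^{(\gamma-1)/2}>\delta$,
\item[(ii)] $f_0\ge0$ and $\inf_{\T^3}\rho_{f_0}\ge\e$,
\end{enumerate}
then \eqref{sys}--\eqref{init} has exactly one regular solution on $[0,T^*]$. It satisfies $f\ge0$,
\[
\sup_{0\le t\le T^*}\max\big\{\|f(t)\|_{H^2_k}^2,\,E(h(t),u(t))\big\}<M
\quad\text{and}\quad
\inf_{\T^3\times[0,T^*]}\rho^{\frac{\gamma-1}2}>\frac\delta2 .
\]
\end{theorem}

The second theorem of \cite{CJ} follows from the same equations by a comparison argument.

\begin{theorem}\label{T2}
The time $T^*(M,N,\delta,\e)$ can be chosen so that, if in addition $\|f_0\|_{W^{1,\infty}_k}^2<N$, then $\sup_{0\le t\le T^*}\|f(t)\|_{W^{1,\infty}_k}^2<M$.
\end{theorem}

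\begin{remark}
In place of (ii), \cite{CJ} assumes $f_0\ge\e_1e^{-(1+a)\jv^k}$ with $a,\e_1>0$. This implies (ii) with $\e=\e_1\int e^{-(1+a)\jv^k}dv$, so the results above contain \cite[Theorems 1.1 and 1.2]{CJ}. They also admit compactly supported $f_0$.
\end{remark}

\begin{remark}
The statements in \cite{CJ} record only the dependence of $T^*$ on $M$ and $N$. The numbers $\delta,a,\e_1$ are treated there as fixed, and they enter the proofs of \cite[Lemmas 3.2 and 3.4]{CJ}. The dependence on the kinetic lower bound cannot be removed, by the mechanism found in \cite[Theorem 1.1]{LPY}. To see this, let $\psi\ge0$ be a nonzero smooth radial function supported in the unit ball, and let $f_0=e^{-3L^k}(\psi(v/L)+w^{-2})$. As $L\to\infty$ we have $\|f_0\|_{H^2_k}\to0$, $\rho_{f_0}\simeq L^3e^{-3L^k}$ and $T_{f_0}\simeq L^2$. With $\nu_0=\rho_{f_0}^\alpha$, a regular solution is
\[
\rho=1,\qquad u=0,\qquad f(v,t)=e^{3t}\big(e^{-\nu_0t}f_0+(1-e^{-\nu_0t})\mm(f_0)\big)(e^tv),
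\]
and it is unique by the argument of Section \ref{S4}. For fixed $t>0$ and large $L$, we have $wf\ge\exp(L^{2k}-C_tL^2)$ on $L^2\le|v|\le2L^2$. Hence $\|f(t)\|_{H^2_k}\to\infty$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{S2} collects elementary tools. Section \ref{S3} introduces the Galerkin approximations and proves the energy inequalities. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}. Appendix \ref{App} contains the proof of a classical fact about transport equations. Unless stated otherwise, the positive constants $C,c$ depend only on $M,N,\delta,\e$ and the fixed parameters $k,\gamma,\mu,\alpha$.

\section{Preliminaries}\label{S2}

On $\T^3$ we have $H^1\subset L^6$, the compact embedding $H^2\subset\mc^0$, and Agmon's inequality $\|g\|_{L^\infty}^2\le C\|g\|_{H^1}\|g\|_{H^2}$. The Leibniz rule, the chain rule and H\"older's inequality give the usual estimates
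\begin{align}
\|g_1g_2\|_{H^s}&\le C\|g_1\|_{H^{\max\{s,2\}}}\|g_2\|_{H^s}, && s=0,1,2,3,\label{prod}\\
\|\pa^\beta(g_1g_2)-g_1\pa^\beta g_2\|_{L^2}&\le C\|g_1\|_{H^3}\|g_2\|_{H^2}, && |\beta|\le3,\label{comm}\\
\|\Psi(g)\|_{H^s}&\le C\|\Psi\|_{\mc^s}(1+\|g\|_{H^s})^s, && s=2,3.\label{comp}
\end{align}
In \eqref{comp}, $\Psi$ is smooth and its norm is taken over the range of $g$.

For a function on $\Omega$, define
\[
[f](v):=\Big(\sum_{|\beta|\le2}\|D^\beta f(\cdot,v)\|_{L^2_x}^2\Big)^{1/2},\qquad
\cD(f):=\intr\jv^kw^2[f]^2\,dv .
\]
Then $\|f\|_{H^2_k}=\|w[f]\|_{L^2_v}$, and for almost every $v$
\begin{equation}\label{slice}
\|f(\cdot,v)\|_{L^\infty_x}+\|Df(\cdot,v)\|_{L^6_x}\le C[f](v).
\end{equation}
The time derivative of $f$ will have one derivative and one power of $v$ less than $f$. It will lie in the Hilbert space $H^1_*$ with norm
\[
\|g\|_*^2:=\iint_\Omega\jv^{-2}w^2(|g|^2+|Dg|^2)\,dxdv .
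\]
By the Cauchy--Schwarz inequality in $v$, the moments $m_f:=\intr(1,v,|v|^2)f\,dv$ satisfy
\begin{equation}\label{mom}
\|m_f\|_{H^2}\le C\|f\|_{H^2_k},\qquad \|m_f\|_{H^1}\le C\|f\|_* .
\end{equation}
The conditions $\rho_f>0$ and $T_f>0$ say that $m_f$ belongs to the open set
\[
\cO:=\{m=(m_0,m_1,m_2)\in\R\times\R^3\times\R:\ m_0>0,\ m_0m_2>|m_1|^2\}.
\]
For $m\in\cO$, let $\mm_m$ be the Maxwellian with density $m_0$, velocity $m_1/m_0$ and temperature $(m_0m_2-|m_1|^2)/(3m_0^2)$. Thus $\mm(f)=\mm_{m_f}$.

The first lemma is the splitting argument of \cite{PP} (see also \cite[Lemma 2.3]{CJ}). We need it only at $t=0$.

\begin{lemma}\label{L:K}
There is a compact set $K\subset\cO$, depending only on $N,\e,k$, that contains $m_{f_0}(\T^3)$ for every $f_0$ as in Theorem \ref{T1}.
\end{lemma}

\begin{proof}
By \eqref{slice} and Cauchy--Schwarz, the integral of $f_0(x,\cdot)$ over any ball of radius $r$ is at most $C\sqrt N r^{3/2}$. Fix $r$ so that this is at most $\e/2$. A mass of at least $\e/2$ then lies in $\{|v-u_{f_0}|\ge r\}$, so $3\rho_{f_0}T_{f_0}\ge r^2\e/2$. In view of \eqref{mom}, we can take
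\[
K=\{|m|\le C\sqrt N,\ m_0\ge\e,\ m_0m_2-|m_1|^2\ge r^2\e^2/2\}.\qedhere
\]
\end{proof}

The inner product of $H^2_k$ is represented by the operator $\Lambda_1g:=\sum_{|\beta|\le2}(-D)^\beta(w^2D^\beta g)$. The next lemma will identify the limit of the Galerkin scheme.

\begin{lemma}\label{L:inj}
If $g\in H^1_*$ and $\Lambda_1g=0$ in the sense of distributions, then $g=0$.
\end{lemma}

\begin{proof}
The operator $\Lambda_1$ is elliptic with smooth coefficients, so $g$ is smooth by interior elliptic regularity. Let $L\ge1$ and $\chi=\chi_0(v/L)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $\{|v|\le1\}$, and vanishes on $\{|v|\ge2\}$. For $|\beta|\le2$,
\[
|D^\beta(\chi^4g)-\chi^4D^\beta g|\le C\chi^2\jv^{-1}(|g|+|Dg|)\mathbf 1_{\{|v|\ge L\}} .
\]
Testing the equation with $\chi^4g$ and using Cauchy--Schwarz, we obtain
\[
\sum_{|\beta|\le2}\iint_\Omega\chi^4w^2|D^\beta g|^2\le C\iint_{\{|v|\ge L\}}\jv^{-2}w^2(|g|^2+|Dg|^2).
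\]
The right side tends to zero as $L\to\infty$.
\end{proof}

Continuity in time will come from the following classical fact, proved in Appendix \ref{App}.

\begin{lemma}\label{L:tr}
Let $Y$ be $\T^3$ or $\Omega$. Let $b(y,t)$ be a vector field of at most linear growth such that $b$ and $\nabla_yb$ are continuous on $Y\times[0,T]$ and $\dv b$ is bounded. Denote its flow by $Z_t$. Suppose that $g:[0,T]\to L^2(Y)$ is weakly continuous and that, in distributions,
\[
\pa_tg+b\cdot\nabla_yg=S,\qquad S\in L^1_{\rm loc}(Y\times[0,T]),\qquad gS\in L^1(Y\times[0,T]).
\]
Then $g\in\mc([0,T];L^2(Y))$, and for every $t$
\begin{equation}\label{char}
g(t)\circ Z_t=g(0)+\int_0^tS(s)\circ Z_s\,ds\quad\text{a.e. in }Y .
\end{equation}
\end{lemma}

\section{Galerkin approximations \& uniform bounds}\label{S3}

We first remove the singularities of \eqref{sys}. Choose a smooth function $R:\R\to(0,\infty)$ with $R(s)=(1+s)^{2/(\gamma-1)}$ for $1+s\ge\delta/2$. Choose $d>0$ and $0\le\zeta\in\mc_c^\infty(\cO)$ such that $\zeta(m)=1$ whenever $\operatorname{dist}(m,K)\le d$. Put
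\[
\nu(m):=\zeta(m)m_0^\alpha,\qquad \Phi(m,v):=\nu(m)\mm_m(v),
\]
and extend both functions by zero to all $m\in\R^5$. They are smooth. On the support of $\zeta$, the Maxwellian has bounded density and velocity, and its temperature lies between two positive constants. Since $k<2$, it follows that for each $j\ge0$
\begin{equation}\label{Phi}
|\nabla_{m,v}^j\Phi(m,v)|\le C_je^{-c|v|^2}\le C_j'w^{-2}.
\end{equation}
This is the only estimate on the Maxwellian that we need.

For $U=(f,h,u)$, set
\[
\varrho:=R(h),\qquad A:=\mu/\varrho,\qquad B:=(v,\ \varrho(u-v)),\qquad \sigma:=3\varrho-\nu(m_f),
\]
\[
G:=-u\cdot\nabla u-\frac{\gamma}{\gamma-1}\nabla(1+h)^2-\intr(u-v)f\,dv .
\]
The truncated system is
\begin{equation}\label{trunc}
\pa_tU=F(U),\qquad
\left\{\begin{aligned}
F_1&:=-B\cdot Df+\sigma f+\Phi(m_f,v),\\
F_2&:=-u\cdot\nabla h-\tfrac{\gamma-1}2(1+h)\nabla\cdot u,\\
F_3&:=A\Delta u+G.
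\end{aligned}\right.
\end{equation}
As long as $1+h\ge\delta/2$ and $\zeta(m_f)=1$, it is equivalent to \eqref{sys}, with $\rho=\varrho$, in the class of Definition \ref{D}. Indeed, by \eqref{prod} and \eqref{comp}, $\rho$ is continuous in $H^3$ if and only if $h$ is. Either form of the continuity equation then makes $\rho$ a $\mc^1$ function of $(x,t)$. We may therefore use the chain rule and divide the momentum equation by $\rho$.

\subsection{Approximate solutions}
We use the spaces
\[
\cS:=\mc_c^\infty(\Omega)\times\mc^\infty(\T^3)\times\mc^\infty(\T^3)^3\ \subset\
\cX:=H^2_k\times H^3\times(H^3)^3\ \subset\
\cY:=H^1_*\times H^2\times(L^2)^3,
\]
with $\|U\|_\cX^2:=\|f\|_{H^2_k}^2+E(h,u)$. By \eqref{Phi}, $F$ maps $\cS$ into $\cX$. Integration by parts gives
\begin{equation}\label{dual}
(V,\phi)_\cX=(V,\Lambda\phi)_{L^2}\qquad(V\in\cX,\ \phi\in\cS),
\end{equation}
where $\Lambda:=\operatorname{diag}(\Lambda_1,\kappa\Lambda_2,\Lambda_2)$ and $\Lambda_2:=\sum_{|\beta|\le3}(-\pa)^\beta\pa^\beta$.

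Spaces of test functions are separable. We can thus choose finite-dimensional spaces $\cS_1\subset\cS_2\subset\cdots$, each a product of subspaces of the three factors of $\cS$, whose union is dense in $\cS$ and hence in $\cX$. Let $P_n$ be the orthogonal projection of $\cX$ onto $\cS_n$; it acts on each component separately. The approximations $U^n=(f^n,h^n,u^n)\in\cS_n$ are defined by the ordinary differential equation
\begin{equation}\label{gal}
\frac d{dt}U^n=P_nF(U^n),\qquad U^n(0)=P_nU_0,\qquad U_0:=(f_0,h_0,u_0).
\end{equation}

\begin{proposition}\label{P}
There is $T_1=T_1(M,N,\delta,\e)>0$ such that, for every $n$, \eqref{gal} has a solution on $[0,T_1]$ with
\begin{equation}\label{unif}
\sup_{0\le t\le T_1}\max\big\{\|f^n\|_{H^2_k}^2,\,E(h^n,u^n)\big\}\le\frac{M+N}2,\qquad
\int_0^{T_1}\big(\cD(f^n)+\|u^n\|_{H^4}^2\big)\,dt\le C .
\end{equation}
\end{proposition}

To prove it, we study $F$ on the set
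\[
\cB:=\{U\in\cX:\ \|f\|_{H^2_k}^2\le M,\ E(h,u)\le M\}.
\]
For $U\in\cB$, the estimates \eqref{prod}, \eqref{comp} and \eqref{mom} give
\begin{equation}\label{coef}
\varrho,A\ge c,\qquad
\|(\varrho,\varrho u,A)\|_{H^3}+\|(m_f,\sigma,G)\|_{H^2}\le C .
\end{equation}
We begin with the fluid part, where viscosity absorbs every other term.

\begin{lemma}\label{L:fl}
If $U\in\cB$ and $u\in H^4$, then
\begin{equation}\label{hdiff}
\|\pa^\beta F_2+u\cdot\nabla\pa^\beta h\|_{L^2}\le C\|u\|_{H^4}\qquad(|\beta|\le3).
\end{equation}
If $U\in\cB\cap\cS$, then
\begin{equation}\label{Efl}
\kappa(F_2,h)_{H^3}+(F_3,u)_{H^3}\le C-c\|u\|_{H^4}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{comm} to $u\cdot\nabla h$ and \eqref{prod} to $(1+h)\nabla\cdot u$ gives \eqref{hdiff}. Now let $U\in\cB\cap\cS$. Since $-\int(u\cdot\nabla\pa^\beta h)\pa^\beta h=\frac12\int(\nabla\cdot u)|\pa^\beta h|^2$, we get $(F_2,h)_{H^3}\le C\|u\|_{H^4}$. Moving one derivative from $G$ to $u$ gives $(G,u)_{H^3}\le C\|G\|_{H^2}\|u\|_{H^4}$. Finally, by \eqref{comm} and an integration by parts,
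\[
(A\Delta u,u)_{H^3}\le\sum_{|\beta|\le3}\int_{\T^3}A\,\Delta\pa^\beta u\cdot\pa^\beta u\,dx+C\|u\|_{H^4}
\le-c\|\nabla u\|_{H^3}^2+C\|u\|_{H^4}.
\]
Add the three bounds, and use $\|u\|_{L^2}\le C$ and Young's inequality.
\end{proof}

The kinetic part is the central estimate.

\begin{lemma}\label{L:kin}
Let $U\in\cB$, $|\beta|\le2$ and $g_\beta:=wD^\beta f$. Then
\begin{equation}\label{fdiff}
wD^\beta F_1=-B\cdot Dg_\beta-\lambda g_\beta+r_\beta
\end{equation}
in distributions, where
\begin{equation}\label{rem}
c\jv^k-C\le\lambda\le C\jv^k,\qquad
\|r_\beta(\cdot,v)\|_{L^2_x}\le C\big(\jv w[f]+w^{-1}\big)\quad\text{for a.e. }v.
\end{equation}
If $U\in\cB\cap\cS$, then
\begin{equation}\label{Ekin}
(F_1,f)_{H^2_k}\le C-c\,\cD(f).
\end{equation}
\end{lemma}

\begin{proof}
The identity \eqref{fdiff} holds with $\lambda:=-B\cdot D\log w=k\varrho\jv^{k-2}\,v\cdot(v-u)$ and
\begin{equation}\label{r}
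w^{-1}r_\beta:=\big(B\cdot DD^\beta f-D^\beta(B\cdot Df)\big)+D^\beta(\sigma f)+D^\beta\big(\Phi(m_f,v)\big).
\end{equation}
The bounds on $\lambda$ follow from \eqref{coef} and $v\cdot(v-u)\ge\frac12(|v|^2-|u|^2)$.

Fix $v$. The field $B$ is affine in $v$, with coefficients bounded in $H^3$. Hence
\[
\|B\|_{L^\infty_x}+\|DB\|_{L^\infty_x}+\|D^2B\|_{L^3_x}\le C\jv .
\]
By the Leibniz rule and \eqref{slice}, the $L^2_x$ norm of the commutator in \eqref{r} is at most
\[
C\|DB\|_{L^\infty_x}[f]+C\|D^2B\|_{L^3_x}\|Df\|_{L^6_x}\le C\jv[f].
\]
Since $\sigma$ depends only on $x$, \eqref{prod} gives $[\sigma f]\le C[f]$. Applying \eqref{comp} with $s=2$ to $\Psi=\nabla_v^j\Phi(\cdot,v)$ for $j\le2$, and using \eqref{Phi}, gives $[\Phi(m_f,\cdot)]\le Cw^{-2}$. This proves \eqref{rem}.

For $U\in\cB\cap\cS$, multiply \eqref{fdiff} by $g_\beta$, integrate, and sum over $\beta$. Since $\dv B=-3\varrho\le0$,
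\begin{align*}
(F_1,f)_{H^2_k}&=\sum_{|\beta|\le2}\iint_\Omega\Big(\big(\tfrac12\dv B-\lambda\big)g_\beta^2+r_\beta g_\beta\Big)\,dxdv\\
&\le\intr\big(C\jv-c\jv^k\big)w^2[f]^2\,dv+C\intr[f]\,dv .
\end{align*}
The last integral is at most $C\|f\|_{H^2_k}$. Since $k>1$, we have $C\jv\le\frac c2\jv^k+C'$, and \eqref{Ekin} follows.
\end{proof}

\begin{lemma}\label{L:wc}
The set $F(\cB)$ is bounded in $\cY$. If $U^n\in\cB$ and $U^n\rightharpoonup U$ in $\cX$, then $F(U^n)\rightharpoonup F(U)$ in $\cY$.
\end{lemma}

\begin{proof}
For $|\beta|\le1$ we have $D^\beta F_1=-B\cdot DD^\beta f+w^{-1}r_\beta$, so \eqref{rem} gives $\|F_1\|_*\le C$. The bounds on $F_2$ and $F_3$ follow from \eqref{prod} and \eqref{coef}. By Rellich's theorem and \eqref{mom}, $f^n\to f$ in $H^1_{\rm loc}$, $(h^n,u^n)\to(h,u)$ in $H^2$, and $m_{f^n}\to m_f$ uniformly. Every term of $F(U^n)$ therefore converges in $L^2_{\rm loc}$. Together with the bound in $\cY$, this proves the claim.
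\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
By \eqref{dual} and Lemma \ref{L:wc}, $P_nF$ is continuous on the compact set $\cB\cap\cS_n$. Projections do not increase norms, so $\|f^n(0)\|_{H^2_k}^2$ and $E(h^n(0),u^n(0))$ are less than $N$. Peano's theorem gives a solution, which can be continued until it reaches the boundary of $\cB\cap\cS_n$. Since $P_n$ is self-adjoint and acts componentwise, \eqref{Ekin} and \eqref{Efl} yield
\[
\frac d{dt}\|f^n\|_{H^2_k}^2+c\,\cD(f^n)\le C_1,\qquad
\frac d{dt}E(h^n,u^n)+c\|u^n\|_{H^4}^2\le C_1,
\]
with $C_1$ independent of $n$. Up to the time $T_1:=(M-N)/(2C_1)$, the boundary is therefore not reached and \eqref{unif} holds.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\subsection{Difference estimate}
In this subsection, constants may depend on the two solutions being compared.

\begin{lemma}\label{L:un}
Let $R:\R\to(0,\infty)$ be any smooth function and let $\zeta\in\mc_c^\infty(\cO)$. Two solutions $U,U'\in\mc([t_0,t_1];\cX)$ of \eqref{trunc} that agree at $t_0$ are equal.
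\end{lemma}

\begin{proof}
Bars denote differences, as in $\bar f=f-f'$ and $\bar m=m_f-m_{f'}$. Put
\[
q:=\jv^4\bar f,\qquad y^2:=\|q\|_{L^{3/2}(\Omega)}^2+\|\bar h\|_{L^2}^2+\|\bar u\|_{L^2}^2 .
\]
Since $\jv^{-2}\in L^3(\R^3)$, H\"older's inequality gives $\|\bar m\|_{L^{3/2}}\le Cy$.

Subtracting the kinetic equations, we find $\pa_t\bar f+B\cdot D\bar f=\sigma\bar f+S$, where
\begin{align*}
|S|&=\big|-\bar B\cdot Df'+\bar\sigma f'+\Phi(m_f,v)-\Phi(m_{f'},v)\big|\\
&\le C\jv(|\bar h|+|\bar u|)(|f'|+|Df'|)+C|\bar m|(|f'|+w^{-2}).
\end{align*}
For fixed $v$, estimate the first product in $L^2_x\times L^6_x$ and the second in $L^{3/2}_x\times L^\infty_x$. By \eqref{slice},
\[
\|S(\cdot,v)\|_{L^{3/2}_x}\le Cy\big(\jv[f']+w^{-2}\big),\qquad\text{and hence}\qquad\|\jv^4S\|_{L^{3/2}(\Omega)}\le Cy .
\]
The function $q$ solves
\[
\pa_tq+B\cdot Dq=(\sigma+4B\cdot D\log\jv)\,q+\jv^4S .
\]
Each term is bounded in $L^{3/2}(\Omega)$, and both $\dv B$ and the coefficient of $q$ are bounded functions. Multiplying by $|q|^{1/2}\operatorname{sgn}q$ and integrating gives $\frac d{dt}\|q\|_{L^{3/2}}^{3/2}\le Cy\|q\|_{L^{3/2}}^{1/2}$. Thus $\frac d{dt}\|q\|_{L^{3/2}}^2\le Cy^2$.

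For the fluid, let $\Pi:=\frac\gamma{\gamma-1}(1+h)^2$, so that $|\bar\Pi|\le C|\bar h|$. Then
\begin{align*}
|\pa_t\bar h+u\cdot\nabla\bar h|&\le C(|\bar h|+|\bar u|+|\nabla\bar u|),\\
|\pa_t\bar u-A\Delta\bar u+\nabla\bar\Pi|&\le C(|\bar u|+|\nabla\bar u|)+C(|\bar h||\Delta u'|+|\bar m|).
\end{align*}
The last bracket has $L^{3/2}$ norm at most $Cy$, because $\Delta u'$ is bounded in $L^6$. Test the two equations with $\bar h$ and $\bar u$, integrate by parts on the left, and use $\|\bar u\|_{L^3}\le C\|\bar u\|_{H^1}$. This gives
\[
\frac d{dt}\big(\|\bar h\|_{L^2}^2+\|\bar u\|_{L^2}^2\big)+c\|\nabla\bar u\|_{L^2}^2\le Cy^2+Cy\|\nabla\bar u\|_{L^2}.
\]
By Young's inequality, $\frac d{dt}y^2\le Cy^2$. Since $y(t_0)=0$, we conclude that $y=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We proceed in four steps.

\medskip
\noindent$\bullet$ (Step A: Passage to the limit) Let $\phi\in\cS_j$ and $n\ge j$. By \eqref{gal} and \eqref{dual},
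\begin{equation}\label{weak}
(U^n(t)-U_0,\phi)_\cX=\int_0^t(F(U^n(s)),\Lambda\phi)_{L^2}\,ds .
\end{equation}
By Lemma \ref{L:wc}, the right side is Lipschitz in $t$, uniformly in $n$. The Arzel\`a--Ascoli theorem, a diagonal argument and \eqref{unif} give a subsequence such that $U^n(t)\rightharpoonup U(t)$ in $\cX$ for every $t\in[0,T_1]$. The limit $U=(f,h,u)$ is weakly continuous in $\cX$. It satisfies \eqref{unif} by weak lower semicontinuity and Fatou's lemma.

By Lemma \ref{L:wc} again, $F(U(\cdot))$ is bounded and weakly continuous in $\cY$. For fixed $t$ we may thus define
\[
W:=U(t)-U_0-\int_0^tF(U(s))\,ds\in\cY .
\]
Dominated convergence in \eqref{weak} gives $(W,\Lambda\phi)_{L^2}=0$ for $\phi\in\bigcup_j\cS_j$, and then for all $\phi\in\cS$ by density. In other words, $\Lambda W=0$. The first component of $W$ vanishes by Lemma \ref{L:inj}. The other two vanish because $\Lambda_2$ is a Fourier multiplier with symbol at least $1$. Hence $U$ solves \eqref{trunc}, and
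\begin{equation}\label{lip}
\|U(t)-U_0\|_\cY\le Ct .
\end{equation}

\medskip
\noindent$\bullet$ (Step B: Continuity in time) Being weakly continuous in $H^3$, the functions $h$ and $u$ are continuous in time with values in $\mc^1(\T^3)$. The fields $B$ and $u$ therefore satisfy the assumptions of Lemma \ref{L:tr}. By \eqref{fdiff},
\begin{equation}\label{geq}
\pa_tg_\beta+B\cdot Dg_\beta=r_\beta-\lambda g_\beta\qquad(|\beta|\le2).
\end{equation}
By \eqref{rem}, $\|g_\beta(r_\beta-\lambda g_\beta)\|_{L^1(\Omega)}\le C(1+\cD(f))$, which is integrable in time. Lemma \ref{L:tr} gives $f\in\mc([0,T_1];H^2_k)$. In view of \eqref{hdiff}, the same lemma applies to $\pa^\beta h$ for $|\beta|\le3$, and gives $h\in\mc([0,T_1];H^3)$. Finally, $\pa_tu=A\Delta u+G\in L^2(0,T_1;H^2)$, so the standard embedding
\[
L^2(0,T_1;H^4)\cap H^1(0,T_1;H^2)\subset\mc([0,T_1];H^3)
\]
gives the continuity of $u$.

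By \eqref{char}, $\frac d{dt}(wf)=(\sigma-\lambda)wf+w\Phi$ along almost every characteristic. Since $\Phi\ge0$ and $f_0\ge0$, we also have $f\ge0$.

\medskip
\noindent$\bullet$ (Step C: Removal of the cutoffs) By \eqref{lip}, \eqref{mom} and Agmon's inequality,
\[
\|h(t)-h_0\|_{L^\infty}\le Ct,\qquad
\|m_{f(t)}-m_{f_0}\|_{L^\infty}^2\le C\|f(t)-f_0\|_*\,\|f(t)-f_0\|_{H^2_k}\le Ct .
\]
Choose $T^*\in(0,T_1]$ with $CT^*\le\min\{\delta/2,d^2\}$. On $[0,T^*]$ we then have $\inf(1+h)>\delta/2$ and, by Lemma \ref{L:K}, $\zeta(m_f)=1$. Thus $(f,R(h),u)$ is a regular solution of \eqref{sys}--\eqref{init}. The asserted upper bounds follow from \eqref{unif}.

\medskip
\noindent$\bullet$ (Step D: Uniqueness) We use only that our solution has $\rho>0$ and $m_f\in\cO$ everywhere. Take another regular solution with the same data, and let $[0,t_0]$ be the largest initial interval on which the two agree. Suppose that $t_0<T^*$. The gas densities and the moments of both solutions are continuous in $(x,t)$. Hence, on some interval $[t_0,t_1]$ with $t_1>t_0$, both densities are bounded away from zero and both moment vectors stay in a compact subset of $\cO$. For a suitable choice of $R$ and $\zeta$, both solutions satisfy \eqref{trunc} there. By Lemma \ref{L:un} they agree on $[t_0,t_1]$, a contradiction. \qed

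\section{Proof of Theorem \ref{T2}}\label{S5}

We work with the solution just constructed. By \eqref{char}, the equations \eqref{geq} hold along almost every characteristic $Z_t$ of $B$, and $\frac d{dt}$ denotes the derivative along it. Since $\sigma-\lambda\le C$ and $w\Phi\le C$, the equation for $wf$ gives $|wf|\le C$.

Let $\omega(v)$ be the probability density proportional to $\jv^{-4}$, and write $g^\sharp:=\intr g\,\omega\,dv$. Put $\Gamma:=\sum_{|\beta|\le1}|g_\beta|$. Then $|\nabla m_f|\le C\Gamma^\sharp$ and $|\nabla\sigma|\le C(1+\Gamma^\sharp)$. For $|\beta|\le1$, \eqref{r}, \eqref{Phi} and the bound on $wf$ give $|r_\beta|\le C(\jv\Gamma+\Gamma^\sharp+1)$. Consequently,
\begin{equation}\label{pt}
\frac d{dt}|g_\beta|\le-c\jv^k|g_\beta|+C\big(\jv\Gamma+\Gamma^\sharp+1\big).
\end{equation}
Summing over $|\beta|\le1$ and using $k>1$, we get $\frac d{dt}\Gamma\le C_2(\Gamma+\Gamma^\sharp+1)$.

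Let $\xi(t)$ solve $\xi'=C_2(2\xi+1)$ with $\xi(0)=\sqrt N$, and set $\Theta:=(\Gamma-\xi)_+$. Then $\Theta(0)=0$ and
\[
\Theta(t)\circ Z_t\le C_2\int_0^t(\Theta+\Theta^\sharp)(s)\circ Z_s\,ds .
\]
Since $\dv B$ and $B\cdot D\log\omega$ are bounded, the flow changes the measure $\omega\,dxdv$ by factors bounded above and below. Integration against this measure therefore gives
\[
\iint_\Omega\Theta(t)\,\omega\,dxdv\le C\int_0^t\iint_\Omega\Theta(s)\,\omega\,dxdv\,ds .
\]
These integrals are bounded because $\Gamma\in L^\infty(0,T^*;L^2(\Omega))$. Gr\"onwall's lemma yields $\Theta=0$, that is, $\Gamma\le\xi\le C$.

Now fix $\eta>0$. Wherever $|g_\beta|\ge\eta$, the right side of \eqref{pt} is at most $C\jv-c\eta\jv^k\le C_\eta$. It follows that
\[
\|g_\beta(t)\|_{L^\infty}\le\|g_\beta(0)\|_{L^\infty}+\eta+C_\eta t\qquad(|\beta|\le1).
\]
There are seven such $\beta$. Choose $\eta$, and then decrease $T^*$, so that $7(\eta+C_\eta T^*)\le\sqrt M-\sqrt N$. This proves the theorem. \qed

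\appendix

\section{Proof of Lemma \ref{L:tr}}\label{App}

The map $(y,t)\mapsto(Z_t(y),t)$ is a $\mc^1$ diffeomorphism of $Y\times[0,T]$. A tilde denotes composition with it. Its Jacobian $J$ solves $\pa_tJ=J\,\widetilde{\dv b}$, so $J$ and $1/J$ are bounded. After this change of variables, the weak formulation of the equation reads
\[
\int_0^T\!\!\int_Y\big(\tilde g\,\pa_t(J\varphi)+\tilde SJ\varphi\big)\,dydt=0\qquad\text{for all }\varphi\in\mc^1_c(Y\times(0,T)).
\]
By mollification, it suffices that $\varphi$ and $\pa_t\varphi$ be continuous and compactly supported. Taking $\varphi=\psi/J$ with $\psi$ a test function gives $\pa_t\tilde g=\tilde S$. For $\psi\in\mc_c(Y)$, the integral
\[
\int_Y\tilde g(t)\,\psi\,dy=\int_Yg(t)\,\big((\psi/J)\circ Z_t^{-1}\big)\,dy
\]
is continuous in $t$. Hence \eqref{char} holds for every $t$.

Represent $\tilde g$ by the right side of \eqref{char}. For almost every $y$ it is absolutely continuous in $t$, and
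\[
\sup_{0\le t\le T}|\tilde g(t)|^2\le|g(0)|^2+2\int_0^T|\tilde g\tilde S|\,ds\in L^1(Y).
\]
Dominated convergence gives $\tilde g\in\mc([0,T];L^2(Y))$. The operators $\psi\mapsto\psi\circ Z_t^{-1}$ are uniformly bounded on $L^2(Y)$. They are strongly continuous in $t$ on the dense subspace $\mc_c(Y)$, and hence on $L^2(Y)$. Therefore $g(t)=\tilde g(t)\circ Z_t^{-1}$ is continuous in $L^2(Y)$. \qed

\end{document}
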